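\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hmod}{\mathcal{H}_{\mathrm{mod}}}
\newcommand{\Meas}{\mathcal{M}(\mathcal{X})}
\newcommand{\dist}{\mathfrak{d}}
\newcommand{\Near}{\mathcal{N}^{\mathrm{reg}}}
\newcommand{\Far}{\mathcal{F}^{\mathrm{reg}}}
\newcommand{\Csw}{C_{\mathrm{switch}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\bar\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Effective regions and kernel switch for the BLASSO,\\ without dual certificates}
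\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Beurling-LASSO (BLASSO) estimates a sparse measure from noisy linear measurements by penalising the total variation norm. De Castro, Gribonval and Jouvin bounded its error on near and far regions of arbitrarily small radius, for every near-minimiser, when the model RKHS contains that of a pivot kernel with local positive curvature (LPC). Their proof rests on non-degenerate dual certificates. This paper gives a short, self-contained proof that builds no certificate and inverts no matrix: the error is paired with one explicit test function. We obtain the same constants, and the bound on the near regions now holds for the sum over all spikes. We also show that the theorem fails under the printed form of the LPC assumption. We prove it under a corrected form, and check by counterexamples that each correction is necessary. In particular, the spikes must be separated by twice the kernel width, and this factor is optimal.
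\end{abstract}

\section{Introduction}

In deconvolution, line spectral estimation and mixture modelling, the unknown consists of a few locations and their weights. Continuous sparse regularisation represents it by a discrete measure and estimates it by least squares with a total variation penalty. This convex program is the BLASSO \citep{decastro2012,candes2014}. Its accuracy is usually described by two quantities: the mass that the estimator places far from the true spikes, and the error on the mass that it places near each of them.

\citet{poon2023} controlled these quantities under a local positive curvature (LPC) assumption on the kernel of the measurement operator. The main theorem of \citet[Theorem~1]{dgj2025} extends this result in three directions. The radius of the near regions may shrink with the noise. The LPC is only required of an auxiliary \emph{pivot} kernel. The bounds hold for any measure whose objective value is at most that of the target. The hard step of the proof, the existence of non-degenerate dual certificates, is taken from \citet{poon2023}. Our purpose is to remove this step.

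\subsection{Main contributions}

\paragraph{A proof without certificates}
We cut the parameter space into one cell per spike. In each cell, we embed the error in the pivot RKHS and project it onto the span of the kernel and its first derivatives at the spike. The sum of these projections, each one normalised, is our test function. A single application of the Cauchy--Schwarz inequality to this function gives a robust null space inequality (Proposition~\ref{prop:nsp}), from which the theorem follows by completing a square. The whole argument is in Appendix~\ref{app:proofs}. Beyond Taylor's formula, it only uses two textbook facts on reproducing kernels.

\paragraph{All the near regions at once}
The same inequality controls the near regions, so no localising certificates are needed. It bounds the \emph{sum} of the errors over the spikes by less than the bound previously given for each of them.

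\paragraph{The form of the LPC assumption}
Read literally, the LPC assumption of \citet{dgj2025} does not imply their theorem. It lacks an absolute value and a factor two in the separation, and its orders of derivation need two adjustments. We state the assumption in the form that the certificate construction also calls for, and show that the theorem becomes false if any one of the four corrections is undone (Proposition~\ref{prop:forced}).

\subsection{Related works}

Certificates for separated spikes go back to \citet{candes2014}. They were turned into near and far region bounds by \citet{candes2013}, \citet{fernandez2013} and \citet{azais2015}. The closest works to ours are \citet{poon2023} and \citet{dgj2025}, from which we take the geometric framework, the constants of the LPC and the kernel switch. Certificates are also the basis of the analyses of \citet{butucea2022a,butucea2022b} and \citet{giard2025}. In dimension one, \citet[Section~4]{butucea2022b} already impose a separation of twice the kernel width.

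Our argument is a continuous version of a classical one. For finite dictionaries, low coherence gives the null space property directly: one correlates the error with the atoms and absorbs the off-diagonal terms \citep{donoho2003,gribonval2003}; see \citet[Chapters~4 and~5]{foucart2013} for this and for the robust null space property. Off the grid, \citet{gribonval2021} split the difference of two separated mixtures into local dipoles and bound their mutual coherence, and \citet{traonmilin2020} add derivatives of Dirac masses to these dipoles. There, both measures are sparse and separated, whereas our competitor is an arbitrary signed measure. Local moments of order zero, one and two of the error appear in \citet{tang2015}, who control them with certificates. What we add is a way to absorb the interference with no certificate, by charging it to the local projections and to the excess of total variation.

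\subsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:sota} fixes the setting and recalls the certificate approach.
\item Section~\ref{sec:results} states the assumptions, the main theorem and the inequality behind it, then compares our assumption with the printed one.
\end{itemize}
Appendix~\ref{app:proofs} proves the main theorem. Appendix~\ref{app:technical} concerns only the comparison of assumptions and is not used in that proof.

\section{State-of-the-art on error bounds for the BLASSO}
\label{sec:sota}

Let $\X\subset\R^d$ be compact, let $\Meas$ be the space of finite signed Radon measures on $\X$, and let $\cF$ be a separable real Hilbert space. Given a linear map $F:\Meas\to\cF$, an observation $y\in\cF$ and $\kappa>0$, the BLASSO minimises
\begin{equation}
J_\kappa(\mu):=\tfrac12\|y-F\mu\|_\cF^2+\kappa\|\mu\|_\TV .
\end{equation}

\subsection{Model kernel, sparse targets and regions}

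The model kernel is $K_{\mathrm{mod}}(x,x'):=\langle F\delta_x,F\delta_{x'}\rangle_\cF$, and $\Hmod$ is its RKHS. As in \citet[Sections~2.1 and~4.1]{dgj2025}, this kernel is continuous and $F$ acts by integration:
\begin{equation}
\label{eq:integral}
\langle c,F\nu\rangle_\cF=\int_\X\langle c,F\delta_x\rangle_\cF\dd\nu(x),\qquad c\in\cF,\ \nu\in\Meas .
\end{equation}
Every $\eta\in\Hmod$ has the form $\eta(x)=\langle c,F\delta_x\rangle_\cF$ for some $c\in\cF$ with $\|c\|_\cF=\|\eta\|_{\Hmod}$ \citep[Theorem~4.21]{steinwart2008}.

Given a distance $\dist$ on $\X$, a family of points is \emph{$\Delta$-separated} if its mutual distances are at least $\Delta$. The target is a measure $\mu^0=\sum_{k=1}^{s_0}a_k\delta_{x_k}$ with real weights and separated support. Its near and far regions of radius $r$ are
\[
\Near_k(r):=\{x\in\X:\ \dist(x,x_k)\le r\},\qquad
\Far(r):=\X\setminus\bigcup_{k=1}^{s_0}\Near_k(r).
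\]

\subsection{Error bounds via dual certificates}

For a pivot kernel $K$, the known proof looks for a function
\begin{equation}
\label{eq:certificate}
\eta=\sum_{k=1}^{s_0}\Big(\alpha_kK(x_k,\cdot)+v_k^\top\nabla_1K(x_k,\cdot)\Big)
\end{equation}
with $\eta(x_k)=\operatorname{sign}(a_k)$ and $\nabla\eta(x_k)=0$ for all $k$. One must show that this linear system of size $s_0(d+1)$ is invertible, estimate its solution, and deduce that $|\eta|$ stays below $1$ with a quadratic margin \citep[Lemma~3 and Theorem~2]{poon2023}. The Bregman divergence of the total variation norm at $\eta$ then controls the far region. The near regions require $s_0$ further certificates and a second argument.

\section{Error bounds from a null space inequality}
\label{sec:results}

\subsection{Assumptions}

\paragraph{Geometry of the pivot}
The pivot is a real kernel $K$ of positive type with $K(x,x)=1$. We write $\cH$ for its RKHS and $\phi_x:=K(x,\cdot)$. We keep the standing conventions of the Fisher--Rao framework. The derivatives of $K$ used below exist and are continuous. The tensor $\mathfrak g_x:=\nabla_1\nabla_2K(x,x)$ is positive definite, and defines the norms $\|v\|_x$ and the Riemannian distance $\dist$. Points at distance less than the radius $r_0$ below are joined by a minimising geodesic, so that Hessian bounds can be integrated. The feature map is then differentiable \citep[Lemma~4.34]{steinwart2008}, with
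\begin{equation}
\label{eq:reproducing}
\langle f,\partial_v\phi_x\rangle_\cH=\partial_vf(x)\quad(f\in\cH),\qquad
\|\partial_v\phi_x\|_\cH=\|v\|_x .
\end{equation}
We denote by $K^{(i,j)}$ the covariant derivative of order $i$ in the first variable and $j$ in the second. Derivatives are always measured in the operator norm given by $\mathfrak g$.

\begin{assumption}[LPC with parameters $s_0$, $\Delta_0$, $r_0$, $\eps_0$, $\eps_2$]
\label{ass:lpc}
The parameters are positive and the following holds.
\begin{itemize}
\item \emph{Boundedness.} For $i\le1$ and $j\le2$, the constants $B_{ij}:=\sup_{x,x'}\|K^{(i,j)}(x,x')\|$ are finite. We set $B_j:=1+B_{0j}+B_{1j}$.
\item \emph{Curvature.} One has $r_0<B_{02}^{-1/2}$ and
\begin{align}
|K(x,x')|&\le1-2\eps_0&&\text{if }\dist(x,x')\ge r_0,\label{eq:eps0}\\
-K^{(0,2)}(x,x')[v,v]&\ge4\eps_2\|v\|_{x'}^2&&\text{if }\dist(x,x')<r_0,\text{ for all }v.\label{eq:eps2}
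\end{align}
\item \emph{Separation.} If $x_1,\dots,x_{s_0}$ are $\Delta_0$-separated, then for each $x\in\X$ there is an index $l$ such that
\begin{equation}
\label{eq:sep}
\sum_{k\ne l}\|K^{(i,j)}(x_k,x)\|\le\beta:=\frac1{32}\min\Big(\frac{\eps_0}{B_0},\frac{2\eps_2}{B_2}\Big)
\qquad\text{for all }i\le1,\ j\le2 .
\end{equation}
\end{itemize}
\end{assumption}

\begin{assumption}[Kernel switch]
\label{ass:switch}
One has $\cH\subseteq\Hmod$, and $\|\eta\|_{\Hmod}\le\Csw\|\eta\|_\cH$ for all $\eta\in\cH$.
\end{assumption}

\subsection{Main theorem}

\begin{theorem}[Error bounds for near-minimisers of the BLASSO]
\label{thm:main}
Let $K$ satisfy Assumptions~\ref{ass:lpc} and~\ref{ass:switch}, and let $\mu^0=\sum_{k=1}^{s_0}a_k\delta_{x_k}$ have $\Delta_0$-separated support. Let $\gamma\ge\|y-F\mu^0\|_\cF$, let $\kappa=c_\kappa\gamma/\sqrt{s_0}>0$, and let $\mu\in\Meas$ satisfy $J_\kappa(\mu)\le J_\kappa(\mu^0)$. For $0<r<\min(r_0,\sqrt{\eps_0/\eps_2})$, set
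\[
\mathcal E(r):=\bar c_\kappa\,\frac{\gamma\sqrt{s_0}}{\eps_2r^2},\qquad
\bar c_\kappa:=\frac{(1+\sqrt2\,\Csw c_\kappa)^2}{2c_\kappa}.
\]
Then the following holds.
\begin{itemize}
\item Far region:
\begin{equation}
\label{eq:far}
|\mu|(\Far(r))\le\mathcal E(r).
\end{equation}
\item Near regions:
\begin{equation}
\label{eq:near}
\sum_{k=1}^{s_0}\big|\mu(\Near_k(r))-a_k\big|\le\mathcal E(r).
\end{equation}
\item Detection: every Borel set $A$ with $|\mu|(A)>\mathcal E(r)$ contains a point within distance $r$ of some $x_k$.
\end{itemize}
\end{theorem}

\begin{remark}[Comparison of the constants]
The first and third conclusions are those of \citet[Theorem~1]{dgj2025}. Their second conclusion bounds each single term of the sum in \eqref{eq:near} by
\[
\max(1,\eps_0)\,\mathcal E(r)+2\sqrt2\,\Csw(1+\sqrt2\,\Csw c_\kappa)\,\gamma ,
\]
so it is implied by \eqref{eq:near}.
\end{remark}

The theorem follows from an inequality that involves neither the operator $F$ nor the noise. For $\nu\in\Meas$, write $\|\nu\|_K:=\|\int\phi_x\dd\nu(x)\|_\cH$.

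\begin{proposition}[Robust null space inequality]
\label{prop:nsp}
Let $K$ satisfy Assumption~\ref{ass:lpc}, and let $\mu^0$ and $r$ be as in Theorem~\ref{thm:main}. Every $\mu\in\Meas$ satisfies
\[
\eps_2r^2\max\Big\{|\mu|(\Far(r)),\ \sum_{k=1}^{s_0}\big|\mu(\Near_k(r))-a_k\big|\Big\}
\le\|\mu\|_\TV-\|\mu^0\|_\TV+\sqrt{2s_0}\,\|\mu-\mu^0\|_K .
\]
\end{proposition}

Proposition~\ref{prop:nsp} is proved in Appendix~\ref{app:nsp}, and Theorem~\ref{thm:main} in Appendix~\ref{app:main}.

\begin{remark}[Pivots defined on a larger domain]
The proof of Proposition~\ref{prop:nsp} does not use compactness, and $\|\nu\|_K^2=\iint K\dd\nu\dd\nu$ only involves $K$ on the support of $\nu$. The theorem therefore also holds when the geometry and Assumption~\ref{ass:lpc} are given on a domain containing $\X$. For a translation-invariant pivot one may work on $\R^d$, where geodesics are segments, and take any compact set $\X$.
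\end{remark}

\subsection{Kernel width and the form of the LPC}

The sums in \eqref{eq:sep} are those that arise when the certificate \eqref{eq:certificate} and its derivatives are bounded at a general point $x$. They are usually controlled through the \emph{kernel width} $\Delta_\star$. This is the infimum of the numbers $\Delta$ such that every $\Delta$-separated family $z_1,\dots,z_{s_0}$ satisfies
\begin{equation}
\label{eq:width}
\sum_{k=2}^{s_0}\|K^{(i,j)}(z_k,z_1)\|\le\beta\qquad\text{for all }i\le1,\ j\le2 .
\end{equation}

\begin{lemma}
\label{lem:width}
If $0<\Delta_\star<\infty$, the separation condition of Assumption~\ref{ass:lpc} holds with $\Delta_0=2\Delta_\star$.
\end{lemma}

Assumption~1 of \citet{dgj2025} is phrased in terms of the width. As printed, it differs from the above in four places:
\begin{itemize}
\item[(a)] it takes $\Delta_0=\Delta_\star$;
\item[(b)] it has $K$ instead of $|K|$ in \eqref{eq:eps0};
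\item[(c)] it lists $j\in\{0,2\}$ instead of $j\in\{0,1,2\}$ in \eqref{eq:width};
\item[(d)] it has $K^{(i,j)}(z_1,z_k)$ instead of $K^{(i,j)}(z_k,z_1)$ in \eqref{eq:width}.
\end{itemize}
For a nonnegative translation-invariant kernel, such as the Gaussian or the sinc-4 kernel, (b)--(d) change nothing, since $\|K^{(i,j)}\|$ is symmetric and depends only on $i+j$. In general, no proof can dispense with any of the four corrections.

\begin{proposition}[The corrections are necessary]
\label{prop:forced}
Express the separation through the width, with $\Delta_0=2\Delta_\star$, and then make any one of the changes \textnormal{(a)--(d)}. The bound \eqref{eq:far} becomes false. In case \textnormal{(a)}, it is false even with $\Delta_0=c\Delta_\star$, for every $c<2$.
\end{proposition}

Both statements are proved in Appendix~\ref{app:technical}.

\section{Conclusion and perspectives}

The effective regions, the kernel switch and the guarantees for near-minimisers all follow from one null space inequality for the pivot kernel. This inequality has a direct proof by coherence, in which the signs of the weights play no role. We have not revisited the verification of the LPC for particular kernels, nor the sketched BLASSO. For the latter, the test function depends on the competitor $\mu$, so concentration would have to hold uniformly over all test functions. It would be interesting to know whether this can be achieved with a sketch size nearly linear in $s_0$.

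\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
\toprule
$K$, $\cH$, $\phi_x$, $\dist$ & Pivot kernel, its RKHS, feature map and Fisher--Rao distance\\
$\Near_k(r)$, $\Far(r)$ & Near and far regions\\
$\beta$, $\Delta_\star$ & Interference level \eqref{eq:sep} and kernel width \eqref{eq:width}\\
$V_l$, $g_l$, $w$ & Cell of the spike $x_l$, kernel centred at $x_l$, and weight $1-|g_l|$ on $V_l$\\
$E_l$, $P_l$ & Span of the feature and its derivatives at $x_l$, and projection onto it\\
\bottomrule
\end{tabular}
\caption{List of notation.}
\end{table}

\appendix

\section{Proofs of the main results}
\label{app:proofs}

Inner products and norms of functions are those of $\cH$. By \eqref{eq:eps2} we have $4\eps_2\le B_{02}$, hence
\begin{equation}
\label{eq:numbers}
\beta\le\tfrac1{64}\qquad\text{and}\qquad\eps_2r_0^2<\tfrac14 .
\end{equation}

\subsection{Cells and local projections}

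For each $l$, the set of points satisfying \eqref{eq:sep} is closed, and these sets cover $\X$. We can thus fix a Borel partition $V_1,\dots,V_{s_0}$ of $\X$ such that \eqref{eq:sep} holds with index $l$ on $V_l$.

Let $g_l:=\phi_{x_l}$. Then $|g_l|\le1$, $g_l(x_l)=1$ and $\nabla g_l(x_l)=0$. If $\dist(x,x_l)<r_0$, Taylor's formula along a minimising geodesic gives
\[
\tfrac12<1-\tfrac12B_{02}\,\dist(x,x_l)^2\le g_l(x)\le1-2\eps_2\,\dist(x,x_l)^2 .
\]
Since $|g_l|\le\beta$ outside $V_l$, the open ball of radius $r_0$ around $x_l$ lies in $V_l$. Define a weight on $\X$ by $w:=1-|g_l|$ on $V_l$. For $x\in V_l$, the last display and \eqref{eq:eps0} give
\begin{equation}
\label{eq:weight}
w(x)\ge
\begin{cases}
2\eps_2\,\dist(x,x_l)^2&\text{if }\dist(x,x_l)<r_0,\\
2\eps_0&\text{otherwise.}
\end{cases}
\end{equation}

Let $E_l\subset\cH$ be the space of functions $e=\alpha g_l+\partial_v\phi_{x_l}$, with $\alpha\in\R$ and $v\in\R^d$. The two terms are orthogonal because $\nabla g_l(x_l)=0$. Hence
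\begin{equation}
\label{eq:El}
\|e\|^2=\alpha^2+\|v\|_{x_l}^2,\qquad
\|\nabla^je(x)\|\le|\alpha|\,\|K^{(0,j)}(x_l,x)\|+\|v\|_{x_l}\|K^{(1,j)}(x_l,x)\| .
\end{equation}
Let $P_l$ be the orthogonal projection onto $E_l$. By \eqref{eq:reproducing}, the coefficients of $P_lf$ are $\alpha=f(x_l)$ and the Riemannian gradient $v=\nabla f(x_l)$. Moreover, $f-P_lf$ and its gradient vanish at $x_l$.

\begin{lemma}[Interference]
\label{lem:interference}
For each $k$, let $u_k\in E_k$ with $\|u_k\|\le1$. Set $f_l:=\sum_{k\ne l}u_k$ and $R_l:=f_l-P_lf_l$. Then
\[
\|P_lf_l\|\le\tfrac1{16}\qquad\text{and}\qquad|R_l|\le\tfrac1{32}\,w\ \text{ on }V_l .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:El} and \eqref{eq:sep}, we have $\|\nabla^jf_l\|\le2\beta$ on $V_l$ for $j\le2$. So both coefficients of $P_lf_l$ have size at most $2\beta$. This gives $\|P_lf_l\|\le4\beta\le\frac1{16}$ and, by \eqref{eq:El} again, $\|\nabla^jR_l\|\le2\beta(1+B_{0j}+B_{1j})=2\beta B_j$ on $V_l$. By the definition of $\beta$,
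\[
|R_l|\le\eps_0/16\qquad\text{and}\qquad\|\nabla^2R_l\|\le\eps_2/8\qquad\text{on }V_l .
\]
If $\dist(x,x_l)<r_0$, a minimising geodesic from $x_l$ to $x$ stays in $V_l$, and Taylor's formula gives $|R_l(x)|\le\eps_2\,\dist(x,x_l)^2/16$. We conclude with \eqref{eq:weight}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nsp}}
\label{app:nsp}

Let $\nu:=\mu-\mu^0$, and define
\[
h_l:=\int_{V_l}\phi_x\dd\nu(x),\qquad h:=\sum_lh_l,\qquad
M:=\sum_l\|P_lh_l\|,\qquad W:=\int_\X w\dd|\mu| .
\]
Thus $\|h\|=\|\nu\|_K$ and $\langle f,h_l\rangle=\int_{V_l}f\dd\mu-a_lf(x_l)$ for all $f\in\cH$. Since $g_l$ is a unit vector of $E_l$, we also have $|\langle g_l,h_l\rangle|\le\|P_lh_l\|$.

\paragraph{Step 1: the total variation.} On each cell,
\[
\int_{V_l}(1-w)\dd|\mu|\ \ge\ \Big|\int_{V_l}g_l\dd\mu\Big|\ =\ |a_l+\langle g_l,h_l\rangle|\ \ge\ |a_l|-\|P_lh_l\| .
\]
Summing over $l$ gives
\begin{equation}
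\label{eq:step1}
W-M\le\|\mu\|_\TV-\|\mu^0\|_\TV .
\end{equation}

\paragraph{Step 2: the test function.} Choose unit vectors $u_l\in E_l$ with $\langle u_l,h_l\rangle=\|P_lh_l\|$, and set $u:=\sum_lu_l$. In the notation of Lemma~\ref{lem:interference}, we have $u=u_l+P_lf_l+R_l$ for every $l$, where $R_l\perp E_l$ and $R_l(x_l)=0$. The lemma gives
\begin{align*}
\langle u,u_l\rangle&=1+\langle P_lf_l,u_l\rangle\le\tfrac{17}{16},\\
\langle u,h_l\rangle&=\|P_lh_l\|+\langle P_lf_l,P_lh_l\rangle+\int_{V_l}R_l\dd\mu
\ \ge\ \tfrac{15}{16}\|P_lh_l\|-\tfrac1{32}\int_{V_l}w\dd|\mu| .
\end{align*}
Sum both lines over $l$. By the Cauchy--Schwarz inequality,
\[
\tfrac{15}{16}M-\tfrac1{32}W\le\langle u,h\rangle\le\tfrac14\sqrt{17s_0}\,\|h\| .
\]
Multiply by $\frac43$ and add \eqref{eq:step1}. Since $\frac{17}9<2$ and $1-\frac1{24}>\frac12$, we obtain
\begin{equation}
\label{eq:step2}
\tfrac12W+\tfrac14M\le\|\mu\|_\TV-\|\mu^0\|_\TV+\sqrt{2s_0}\,\|h\| .
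\end{equation}

\paragraph{Step 3: the regions.} Let $\rho:=\eps_2r^2\le\min(\eps_0,\frac14)$ and $N_l:=\Near_l(r)\subset V_l$. By \eqref{eq:weight}, $w\ge2\rho$ on $V_l\setminus N_l$. Therefore
\[
\rho\,|\mu|(\Far(r))\le\tfrac12W .
\]
Next, $|\mathbf 1_{N_l}-g_l|\le w/(2\rho)$ on $V_l$, because the left-hand side equals $w$ on $N_l$ and is at most $1$ elsewhere. Since
\[
\mu(N_l)-a_l=\langle g_l,h_l\rangle+\int_{V_l}(\mathbf 1_{N_l}-g_l)\dd\mu ,
\]
we get $\rho\sum_l|\mu(N_l)-a_l|\le\frac14M+\frac12W$. Together with \eqref{eq:step2}, these two bounds prove the proposition. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Keep $\nu$ and $h$ as above, and let $t:=\|F\nu\|_\cF$. By Assumption~\ref{ass:switch}, $h(x)=\langle c,F\delta_x\rangle_\cF$ for some $c$ with $\|c\|_\cF\le\Csw\|h\|$. By \eqref{eq:integral},
\[
\|h\|^2=\int_\X h\dd\nu=\langle c,F\nu\rangle_\cF\le\Csw\|h\|\,t,\qquad\text{so}\qquad\|h\|\le\Csw\,t .
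\]
Expanding the square in $J_\kappa(\mu)\le J_\kappa(\mu^0)$ gives $\kappa(\|\mu\|_\TV-\|\mu^0\|_\TV)\le\gamma t-t^2/2$. The right-hand side in Proposition~\ref{prop:nsp} is therefore at most
\[
\frac{(\gamma+\kappa\Csw\sqrt{2s_0})\,t-t^2/2}{\kappa}
\le\frac{(\gamma+\kappa\Csw\sqrt{2s_0})^2}{2\kappa}
=\bar c_\kappa\gamma\sqrt{s_0}\, .
\]
This proves \eqref{eq:far} and \eqref{eq:near}. By \eqref{eq:far}, a set $A$ with $|\mu|(A)>\mathcal E(r)$ is not contained in $\Far(r)$, which is the detection statement. \qed

\section{Technical results on the LPC assumption}
\label{app:technical}

\subsection{Proof of Lemma~\ref{lem:width}}

Let $x_1,\dots,x_{s_0}$ be $2\Delta_\star$-separated, let $x\in\X$, and let $x_l$ be a spike nearest to $x$, at distance $t$. For $k\ne l$ we have $\dist(x,x_k)\ge\max(t,2\Delta_\star-t)$.

If $t\ne\Delta_\star$, replacing $x_l$ by $x$ thus gives a family that is $\Delta$-separated for some $\Delta>\Delta_\star$. Then \eqref{eq:width} with $z_1=x$ is \eqref{eq:sep}. If $t=\Delta_\star$, moving along almost shortest paths towards $x_l$ shows that $x$ is a limit of points $x'$ with $\dist(x',x_l)<\Delta_\star$. These points satisfy \eqref{eq:sep} with index $l$, and so does $x$ by continuity. \qed

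\subsection{Proof of Proposition~\ref{prop:forced}}

In each example, $K(x,x')=\langle\varphi(x),\varphi(x')\rangle$ for a smooth map $\varphi$ from $\X\subset\R$ to the unit sphere of a Hilbert space. We take $F\mu=\int\varphi\dd\mu$, so that $\Csw=1$. We exhibit a target $\mu^0$ and a measure $\mu$ that has an atom outside the support of $\mu^0$ and satisfies
\[
F\mu=F\mu^0,\qquad\|\mu\|_\TV\le\|\mu^0\|_\TV .
\]
With $y=F\mu^0$, we then have $J_\kappa(\mu)\le J_\kappa(\mu^0)$ for every $\gamma>0$. For a fixed small $r$, the bound \eqref{eq:far} fails as $\gamma\to0$.

\paragraph{Examples on a long interval.}
Let $b$ be smooth, positive on $(-\frac12,\frac12)$ and zero elsewhere, with $\|b\|_{L^2}=1$, and set $\psi_x:=b(\cdot-x)$. Let $\theta$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $\pi$ on $[1,\infty)$, with $\theta'>0$ on $(-1,1)$ and $\theta(0)=\pi/2$. Take $s_0=2$, $\X=[-L,L]$ with $L\ge3$, and
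\[
\varphi(x):=\cos\theta(x)\,\psi_x+\sin\theta(x)\,p,
\]
where $p$ is a unit vector of $L^2(\R)$ vanishing on $[-\frac32,\frac32]$. Then $\|\varphi(x)\|=1$, $\varphi(0)=p$ and
\[
\mathfrak g_x=\theta'(x)^2+\|b'\|_{L^2}^2\cos^2\theta(x)>0 .
\]
Hence $\dist(x,x')=\|b'\|_{L^2}|x-x'|+O(1)$, uniformly in $L$. Since $-K^{(0,2)}(x,x)=\mathfrak g_x$, compactness provides $r_0$ and $\eps_2$. It also provides $\eps_0$ if $\varphi(x)\ne\pm\varphi(x')$ for all $x\ne x'$. In case (b), it is enough that $\varphi$ be injective.

\emph{Case (a).} Let $p=(\psi_{-L}-\psi_L)/\sqrt2$. The functions $\varphi(x)$ have pairwise different supports, so $\eps_0$ exists. If $|x-x'|>L+1$, both points lie outside $[-1,1]$, and $K$ vanishes near $(x,x')$. Thus $\Delta_\star\le\|b'\|_{L^2}L+O(1)$, whereas $\dist(-L,L)=2\|b'\|_{L^2}L+O(1)$. For any $c<2$ and large $L$, the target $\mu^0=\delta_{-L}+\delta_L$ is therefore $c\Delta_\star$-separated. Take $\mu=\sqrt2\,\delta_0$. This example also satisfies the printed assumption word for word.

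\emph{Case (b).} Let $p=-\psi_{-3}$. The supports are pairwise different except that $\varphi(0)=-\varphi(-3)$, so $\varphi$ is injective. The kernel vanishes when $|x-x'|>5$, so $\Delta_\star$ is bounded uniformly in $L$. For large $L$, take $\mu^0=\delta_{-3}+\delta_L$ and $\mu=-\delta_0+\delta_L$.

\paragraph{Examples on a union of short intervals.}
Let $\X$ be a union of $s_0$ disjoint intervals, whose points we write $(k,t)$ with $1\le k\le s_0$ and $|t|\le\tau$. Different intervals are at infinite Fisher--Rao distance. Let the vectors $e_k,e'_k$ be orthonormal, and let $r_0=\frac12$. In both examples below, evaluating the derivatives at $t=0$ shows that, as $\tau\to0$,
\[
B_{00},B_{02}\to1,\qquad B_{10},B_{12}\to0,\qquad\eps_0\to\tfrac12,\qquad\eps_2\to\tfrac14,\qquad\beta\to\tfrac1{128}.
\]
It suffices to check the modified condition \eqref{eq:width} for families with one point in each interval. The width is then finite, and every such family is an admissible support.

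\emph{Case (c).} Let $s_0=2$ and $\varphi(k,t)=\cos t\,e_k+\sin t\,e'_1$. Between the two intervals the kernel is $\sin t\sin t'$, and its derivatives with $j\in\{0,2\}$ are $O(\tau)$. For small $\tau$, take
\[
\mu^0=\delta_{(1,\tau)}-\delta_{(2,\tau)},\qquad\mu=\cos\tau\,\big(\delta_{(1,0)}-\delta_{(2,0)}\big).
\]

\emph{Case (d).} Let $s_0=300$ and $q=\frac1{299}\sum_{k\ge2}e_k$. Set $\varphi(k,t)=\cos t\,e_k+\sin t\,e'_k$ for $k\ge2$, and
\[
\varphi(1,t)=m(t)\,e_1+t\,e'_1+t^2q,\qquad m(t):=\sqrt{1-t^2-t^4\|q\|^2}.
\]
The only nonzero interactions between intervals are $K((1,t),(k,t'))=t^2\cos t'/299$. For $i\le1$ and $j\le2$, the sum $\sum_{k\ge2}\|K^{(i,j)}(z_1,z_k)\|$ is $O(\tau)$ if $z_1$ lies in the first interval. Otherwise it is at most $\frac2{299}+O(\tau)$. Both are less than $\beta$ for small $\tau$. Take
\[
\mu^0=m(\tau)\,\delta_{(1,0)}+\frac{\tau^2}{299}\sum_{k\ge2}\delta_{(k,0)},\qquad
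\mu=\tfrac12\big(\delta_{(1,\tau)}+\delta_{(1,-\tau)}\big).
\]
Then $F\mu=F\mu^0$ and $\|\mu^0\|_\TV=1+\tau^2/2+O(\tau^4)>\|\mu\|_\TV$. \qed

\end{document}
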